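\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\it Proof} :}{\hfill$\Box$\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}

\title{Maximal divisible subgroups of semiabelian varieties,
dual isogenies, and relative Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be an imperfect, sufficiently saturated, separably closed field, and
let $G$ be a nonconstant extension over $K$ of a constant ordinary abelian
variety by a torus. Benoist, Bouscaren and Pillay proved that the maximal
divisible subgroup $G^\sharp$ of $G(K)$ does not have relative Morley rank.
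We give a one-page proof. A dual isogeny provides a torsion point with no
rational torsion lift, and this single point produces an infinite descending
chain of relatively definable subgroups of $G^\sharp$. No stability theory,
Tate modules or moduli spaces of abelian varieties are needed. We also give
short proofs, in all characteristics, of their theorem relating exactness of
$\sharp$ to descent.
\end{abstract}

\section{Introduction}

Hrushovski's proof of the function field Mordell-Lang conjecture in
characteristic $p$ \cite{Hr} attaches to a semiabelian variety $G$ over a
separably closed field $K$ the type-definable group
$G^\sharp=\bigcap_n p^nG(K)$. Contrary to a remark in \cite{Hr}, this group
need not have relative Morley rank. That is the main result of Benoist,
Bouscaren and Pillay in \cite{BBP} (Corollary 4.14). Their examples are all
the nonconstant extensions of a constant ordinary abelian variety $A$ by a
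torus $T$, the constants being the field $\C=\bigcap_nK^{p^n}$. Our purpose is
to give a simpler proof, for this whole class of examples.

The proof in \cite{BBP}, which is the only one we know of, has three stages.
First, finiteness of the $U$-rank of $G^\sharp$, the $U$-rank inequalities and
work of Bouscaren and Delon \cite{BD} show that relative Morley rank forces
$0\to T^\sharp\to G^\sharp\to A^\sharp\to 0$ to be exact (3.2--3.6 and 4.9
there). Second, a computation with Tate modules turns exactness into
rationality of the $p$-power torsion (4.10--4.12). Third, rational torsion
gives a model of $G$ over each $K^{p^n}$, and a descent theorem, proved with a
moduli space of polarized abelian varieties, gives a model over $\C$ (4.3 and
2.7).

We look instead for one element $u\in G^\sharp\cap T(K)$ which, for some $m$,
is not a $p^m$-th power in $T(K)$. Since Frobenius is injective, the powers of
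$u$ then show that the chain $G^\sharp\cap p^nT(K)$ never stabilizes. To find
$u$, recall that $G$ is classified by a tuple $q$ of points of the dual of
$A$. The dual of the quotient of $A$ by its $p^m$-torsion points is a power of
Frobenius. So as soon as $q$ is not $K^{p^m}$-rational, one of these torsion
points has no torsion lift in $G(K)$. By compactness it does have a lift $g$
in $G^\sharp$, and we take $u=p^mg$.

Several ideas here come from \cite{BBP}: the examples, their description by
the Weil-Barsotti formula, the appeal to the descending chain condition, and
the use of rational $p$-power torsion to detect descent (see also
\cite{Vo}). In particular our Lemma \ref{lift} is a counterpart, for the
parameter $q$, of their Proposition 4.3. The simplification comes from
writing the chain down, which replaces the first two stages, and from working
with $q$ rather than with models of $G$, which reduces the passage from the
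fields $K^{p^n}$ to $\C$ to taking an intersection. For positive results on
relative Morley rank, which concern the socle of $G^\sharp$, see the sequel
\cite{BBP3}.

The paper is organized as follows.

Section \ref{prelim} states the two classical facts on duality that we use,
and proves the chain condition.

Section \ref{main} contains the whole proof of the main result, Theorem
\ref{maintheorem} and Corollary \ref{existence}.

Section \ref{exact} is not needed for the main result. There we reprove the
exactness-descent theorem of \cite{BBP} (Propositions 4.12 and 5.21), from
which the main result was originally deduced. In characteristic $p$ it
follows from Lemma \ref{lift}. In characteristic $0$ a dimension count
replaces the universal vector extension.

Section \ref{final} contains two remarks on the hypotheses.

\section{Preliminaries}\label{prelim}

\subsection{Semiabelian varieties and duality}

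Unless we say otherwise, $K$ is an imperfect, $\omega_1$-saturated, separably
closed field of characteristic $p$. Its degree of imperfection may be finite
or infinite. The field $\C=\bigcap_nK^{p^n}$ is perfect and separably closed,
hence algebraically closed. For a variety $X$ over $\C$ we have
$\bigcap_nX(K^{p^n})=X(\C)$, as one sees in affine coordinates. An algebraic
group over $K$ {\em descends} to $\C$ if it is isomorphic to the base change
$H_K$ of an algebraic group $H$ over $\C$.

All groups, including tori, are commutative and written additively. Exact
sequences of algebraic groups are exact as sequences of group schemes. Tori
over $K$ are split, so a semiabelian variety $G$ over $K$ is an extension
$$0\longrightarrow T\longrightarrow G\stackrel{\pi}{\longrightarrow}A
\longrightarrow 0$$
of an abelian variety $A$, its {\em abelian part}, by $T=\Gm^t$. The map
$G(K)\to A(K)$ is onto by Hilbert's Theorem 90, and $T(K)$ has no
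$p$-torsion. We put $G^\sharp=\bigcap_np^nG(K)$.

If a semiabelian variety is defined over $\C$, then all its torsion points are
$\C$-rational, because multiplication by $n\geq1$ has finite kernel. An
abelian variety $A$ over $\C$ is {\em ordinary} if
$A[p^m](\C)\cong(\Z/p^m\Z)^{\dim A}$ for all $m$.

We write $\hat A$ for the dual of $A$, and $\hat\phi:\hat B\to\hat A$ for the
dual of a homomorphism $\phi:A\to B$. Both parts of the following are in
\cite[\S11]{Mi}; see also \cite[Chapter VII]{Se} and \cite[\S15]{Mu}.

\begin{fact}\label{duality}
Let $A$ and $B$ be abelian varieties over a field $k$.\\
(i) (Weil-Barsotti.) Taking the classes of the underlying $\Gm$-torsors gives
a bijection $\mathrm{Ext}_k(A,\Gm^t)\to\hat A(k)^t$. It is compatible with
extension of $k$, and pullback of extensions along $\phi:A\to B$ corresponds
to applying $\hat\phi$ in each coordinate.\\
(ii) If $\phi:A\to B$ is an isogeny, then $\hat\phi$ is an isogeny whose
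kernel is the Cartier dual of $\ker\phi$. In particular, if
$\ker\phi\cong(\Z/n\Z)^d$ then $\ker\hat\phi\cong\mu_n^d$.
\end{fact}

We call the element $q\in\hat A(k)^t$ given by (i) the {\em parameter} of the
extension. If $A$ is defined over $\C$ and the parameter of $G$ lies in
$\hat A(\C)^t$, then $G$ descends to $\C$.

\subsection{Relative Morley rank}

Let $X$ be a type-definable set. Its {\em relatively definable} subsets are
its intersections with definable sets (with parameters). For such a subset
$Z$, one sets $RM_X(Z)\geq0$ if $Z\neq\emptyset$, and $RM_X(Z)\geq\alpha+1$ if
$Z$ contains infinitely many pairwise disjoint relatively definable sets of
rank at least $\alpha$. For a limit ordinal $\alpha$, $RM_X(Z)\geq\alpha$
means that $RM_X(Z)\geq\beta$ for all $\beta<\alpha$. One says that $X$
{\em has relative Morley rank} if $RM_X(X)$ is an ordinal. The usual proof of
the descending chain condition applies.

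\begin{lemma}\label{dcc}
Let $X$ be a type-definable subgroup of a definable group. If $X$ has an
infinite chain $H_0\supsetneq H_1\supsetneq\cdots$ of relatively definable
subgroups, then $X$ does not have relative Morley rank.
\end{lemma}

\begin{proof}
Otherwise the ranks of the $H_n$ form a nonincreasing sequence of ordinals,
and after dropping finitely many terms they all equal some $\alpha$. Pick
$h_n\in H_n\setminus H_{n+1}$. The cosets $h_n+H_{n+1}$ are pairwise disjoint
subsets of $H_0$, and they have rank $\alpha$ since translations preserve
rank. So $RM_X(H_0)\geq\alpha+1$, a contradiction.
\end{proof}

\section{Groups without relative Morley rank}\label{main}

In this section $A$ is an ordinary abelian variety of dimension $d$ over $\C$,
and $G$ is an extension of $A_K$ by $T=\Gm^t$, with parameter
$q\in\hat A(K)^t$.

\begin{lemma}\label{lift}
Let $m\geq1$. Suppose that every point of $N=A[p^m](\C)$ lifts to a point of
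$G(K)$ killed by $p^m$. Then $q\in\hat A(K^{p^m})^t$.
\end{lemma}

\begin{proof}
View $N$ as a reduced subgroup of $A$, and let $\phi:A\to B=A/N$ be the
quotient map, an isogeny over $\C$. Let $N'=G[p^m](K)$. The map $\pi:N'\to N$
is onto by hypothesis, and injective because $T(K)$ has no $p$-torsion. Hence
$G/N'$ is an extension of $B_K$ by $T$. The map $G\to G/N'$ is the identity on
$T$ and induces $\phi$, so $G$ is the pullback of $G/N'$ along $\phi$. By Fact
\ref{duality}(i), each coordinate of $q$ lies in $\hat\phi(\hat B(K))$.

Since $A$ is ordinary, Fact \ref{duality}(ii) gives
$\ker\hat\phi\cong\mu_{p^m}^d$. This group scheme is killed by the relative
Frobenius $F^m:\hat B\to\hat B^{(p^m)}$, and its order $p^{md}$ is the degree
of $F^m$. So $\ker\hat\phi=\ker F^m$, and $\hat\phi$ is $F^m$ followed by an
isomorphism defined over $\C$. As $F^m$ raises coordinates to the power $p^m$,
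we get $\hat\phi(\hat B(K))\subseteq\hat A(K^{p^m})$.
\end{proof}

\begin{theorem}\label{maintheorem}
If $q\notin\hat A(\C)^t$, and in particular if $G$ does not descend to $\C$,
then $G^\sharp$ does not have relative Morley rank.
\end{theorem}

\begin{proof}
Choose $r=p^m$ such that $q\notin\hat A(K^{p^m})^t$. By Lemma \ref{lift} there
is $a\in A(\C)$, with $ra=0$, which has no lift in $G(K)$ killed by $r$.

The point $a$ does have a lift in $G^\sharp$. Indeed $A(\C)$ is divisible and
$G(K)\to A(K)$ is onto, so each of the definable sets
$\pi^{-1}(a)\cap p^nG(K)$ is nonempty. They decrease with $n$, so by
saturation they have a common point $g$.

Put $u=rg$, an element of $G^\sharp\cap T(K)$. If we had $u=rv$ with
$v\in T(K)$, then $g-v$ would be a lift of $a$ killed by $r$. Thus
$u\notin rT(K)$. Consider the relatively definable subgroups
$$H_n=G^\sharp\cap r^nT(K)\qquad(n\geq0).$$
Multiplication by $r$ is injective on $T(K)$, so
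$r^nu\in H_n\setminus H_{n+1}$ for every $n$. Lemma \ref{dcc} applies.
\end{proof}

\begin{corollary}\label{existence}
Every ordinary abelian variety $A\neq0$ over $\C$, for instance an ordinary
elliptic curve, has an extension $G$ by $\Gm$ over $K$ such that $G^\sharp$
does not have relative Morley rank.
\end{corollary}

\begin{proof}
We only need a point $q\in\hat A(K)\setminus\hat A(\C)$. Take an irreducible
curve in $\hat A$ over $\C$. Its function field is a finite separable
extension of some $\C(x)$, so it embeds in $K$ over $\C$, with $x$ going to
any element of $K\setminus\C$. This embedding is such a point.
\end{proof}

\section{Exactness and descent}\label{exact}

In this section $K$ is either as above, or a differentially closed field
$(K,\partial)$ of characteristic $0$ with field of constants $\C$. In the
second case $G^\sharp$ denotes the smallest Zariski-dense definable subgroup
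of $G(K)$. We then use two basic facts about differentially closed fields
\cite{Ma}: definable subsets of $\C^n$ are constructible, and differential
subfields are definably closed. A semiabelian variety is {\em ordinary} if its
abelian part is; in characteristic $0$ this condition is void.

\begin{proposition}\label{descent}
Let $0\to G_1\to G\stackrel{f}{\to}G_3\to0$ be an exact sequence of ordinary
semiabelian varieties over $K$, where $G_1$ and $G_3$ descend to $\C$. Then
$0\to G_1^\sharp\to G^\sharp\to G_3^\sharp\to0$ is exact if and only if $G$
descends to $\C$.
\end{proposition}

The proof occupies the rest of the section. We take $G_1$ and $G_3$ to be
defined over $\C$, and regard $G_1$ as a subgroup of $G$.

\subsection{Reductions in all characteristics}

We recall why $H^\sharp=H(\C)$ for a semiabelian variety $H$ over $\C$. In
characteristic $p$, the group $H(\C)$ is divisible, while
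$p^nH(K)\subseteq H(K^{p^n})$ because multiplication by $p^n$ factors over
$\C$ through $F^n$. In characteristic $0$, the group $H(\C)$ is definable and
dense, and its definable subgroups are constructible, hence closed in it.

Suppose that $G$ too is defined over $\C$. Then so are the maps in the
sequence, since their graphs are the Zariski closures of their torsion points.
The $\sharp$ sequence is therefore the sequence of $\C$-points, which is
exact.

For the converse we assume from now on that the $\sharp$ sequence is exact,
that is,
\begin{equation}\label{hyp}
G^\sharp\cap G_1(K)=G_1(\C)\qquad\mbox{and}\qquad f(G^\sharp)=G_3(\C).
\end{equation}

\begin{lemma}\label{abelianpart}
The abelian part $A$ of $G$ descends to $\C$.
\end{lemma}

\begin{proof}
The sequence of abelian parts $0\to A_1\to A\to A_3\to0$ is exact up to
isogeny. By Poincar\'e reducibility, $A\cong B_K/H$, where $B=A_1\times A_3$
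is ordinary and defined over $\C$, and $H$ is a finite subgroup scheme. It is
enough to see that $H$ is defined over $\C$, which can be checked over
$\overline K$. There $H$ is the product of a reduced subgroup and a connected
one. The reduced factor consists of torsion points, which are $\C$-rational.
The connected factor is trivial in characteristic $0$. In characteristic $p$
it lies in the identity component of some $B[p^n]$, which is isomorphic over
$\C$ to a power of $\mu_{p^n}$ since $B$ is ordinary \cite[\S15]{Mu}. Subgroup
schemes of this diagonalizable group are intersections of kernels of
characters, so they are defined over $\C$.
\end{proof}

We may thus take $A$ to be defined over $\C$. Let $T=\Gm^t$ be the toric part
of $G$ and $q\in\hat A(K)^t$ its parameter. It remains to show that
$q\in\hat A(\C)^t$.

\subsection{Characteristic $p$}

Let $a\in A[p^m](\C)$. As $T(\overline K)$ is divisible, $a$ has a lift
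$x\in G(\overline K)$ with $p^mx=0$. The torsion point $f(x)$ lies in
$G_3(\C)$, so by (\ref{hyp}) there is $y\in G^\sharp$ with $f(y)=f(x)$, and
then $p^my\in G_1(\C)$. Subtracting from $y$ a suitable element of the
divisible group $G_1(\C)$, we arrange that $p^my=0$. Now $x-y$ is a torsion
point of $G_1$, hence $\C$-rational, and so $x\in G(K)$. Lemma \ref{lift}
therefore applies for every $m$, and $q\in\hat A(\C)^t$.

\subsection{Characteristic $0$}

We use the twisted tangent bundle, as in Buium \cite{Bu} and Bertrand and
Pillay \cite{BePi}. Let $R=K[\epsilon]$ with $\epsilon^2=0$, and let
$i,j:K\to R$ be the $\C$-algebra maps $i(x)=x$ and $j(x)=x+\epsilon\partial x$.
For a semiabelian variety $H$ over $K$, write $H^i$ and $H^j$ for its two base
changes to $R$. The twisted tangent bundle $\tau H$ is the Weil restriction of
$H^j$ along $i$, so that
$$\mathrm{Hom}_K(H_1,\tau H)=\mathrm{Hom}_R(H_1^i,H^j).$$
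Reduction modulo $\epsilon$ makes $\tau H$ an extension of $H$ by a vector
group, and $\nabla x=(x,\partial x)$ is a definable homomorphic section on
points. A semiabelian variety $H_1$ has no nonzero homomorphism to a vector
group. Hence:
\begin{quote}
$(*)$\quad Two homomorphisms $H_1^i\to H^j$ which agree modulo $\epsilon$ are
equal.
\end{quote}

Let $\U$ be a sufficiently saturated and homogeneous elementary extension of
$K$, with constants $\C_\U$. The equalities (\ref{hyp}) are first order, so
they hold in $\U$. Take $g\in G^\sharp(\U)$. Since $f(g)$ is constant,
$k=K(f(g))$ is a differential field, of transcendence degree at most
$\dim G_3$ over $K$. The fibre of $G^\sharp(\U)$ over $f(g)$ is
$g+G_1(\C_\U)$. The Zariski closure of its image under $\nabla$ is a translate
of the zero section of the tangent bundle $\tau G_1$, so has dimension
$\dim G_1$. This closure is invariant under the differential automorphisms of
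$\U$ over $k$, so it is defined over $k$. As it contains $\nabla g$, we obtain
$$\mathrm{tr.deg}(K(\nabla g)/K)\leq\dim G_3+\dim G_1=\dim G.$$

Let $Z$ be the identity component of the Zariski closure of
$\nabla(G^\sharp)$ in $\tau G$. By compactness some $\nabla g$ as above is a
generic point of $Z$ over $K$, so $\dim Z\leq\dim G$. The projection $Z\to G$
is onto because $G^\sharp$ is dense. Its kernel is then a finite subgroup of a
vector group, hence trivial. Inverting the projection gives a homomorphic
section $G\to\tau G$, that is, a homomorphism $\sigma:G^i\to G^j$ which is the
identity modulo $\epsilon$.

That such a section forces descent goes back to \cite{Bu}; here it can be seen
directly. As $T$ and $A$ are defined over $\C$, we have $T^i=T^j=T_R$ and
$A^i=A^j=A_R$. By $(*)$, $\sigma$ induces the identity on both. So $G^i$ and
$G^j$ are isomorphic $T$-torsors over $A_R$, and their classes $i(q)$ and
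$j(q)$ in $\hat A(R)^t$ coincide. This says that $\partial$ kills the
coordinates of $q$, so $q\in\hat A(\C)^t$. Proposition \ref{descent} is
proved.\hfill$\Box$

\section{Additional remarks}\label{final}

1. The proofs of Lemma \ref{lift} and Theorem \ref{maintheorem} use nothing
about the theory of $K$. They apply to extensions by $\Gm^t$ over any
$\omega_1$-saturated field of characteristic $p$, possibly with extra
structure, for which $\bigcap_nK^{p^n}$ is algebraically closed.

\medskip\noindent
2. In Corollary \ref{existence} it suffices that $A(\C)$ contain a point $a$
of order $p$. To see this, let $\phi:A\to B=A/\langle a\rangle$. Then
$\ker\hat\phi\cong\mu_p$, so $\C(\hat B)=\C(\hat A)(h^{1/p})$ for some
$h\in\C(\hat A)$ with $dh\neq0$. Choose a dense open $V\subseteq\hat A$ on
which $h$ is a smooth morphism to the affine line. As $K$ is separably closed,
$h(V(K))$ is cofinite in $K$, so there is $q\in V(K)$ with $h(q)\notin K^p$.
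The function $h^{1/p}$ is regular on $\hat\phi^{-1}(V)$ by normality, whence
$q\notin\hat\phi(\hat B(K))$. Let $G$ be the extension with parameter $q$. A
lift of $a$ in $G(K)$ killed by $p$ would generate a subgroup $N'$ mapping
isomorphically onto $\langle a\rangle$, and the first paragraph of the proof
of Lemma \ref{lift} would give $q\in\hat\phi(\hat B(K))$. So there is no such
lift, and the proof of Theorem \ref{maintheorem} applies to $a$ with $r=p$.

\end{document}
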